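\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Nonlinear stability of unlocked-relative-phase states in arrays of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of linearly coupled, elongated Bose-Einstein condensates supports a continuous family of uniform states with unlocked relative phases, which joins the mid-band Bloch wave to an out-of-phase state. The stability of this family is studied beyond the linear approximation. The Bogoliubov spectrum is first obtained in closed form for every unlocking angle, and yields the windows of coupling where the whole family is spectrally stable. Outside these windows, every member is proved to decay under arbitrarily weak perturbations. This includes the Bloch wave, whose frequencies are always real. On the other hand, for any axial length and most high values of the ratio $\nu$ of coupling to interaction energy, every perturbation of size $\varepsilon$ in the energy norm is proved to leave the densities uniform, within $O(\varepsilon)$, for times of order $\nu^{\gamma}/\varepsilon$ with any $\gamma<1/2$. For point-like junctions, this time can be raised to any given power of $\nu/\varepsilon$ at high enough coupling.
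\end{abstract}

\maketitle

\section{Introduction}

Arrays of Josephson junctions admit collective states in which the junction phases differ from one another \cite{Watanabe}. In ultracold gases, both single junctions \cite{Albiez} and arrays \cite{Cataliotti} have been realized with Bose-Einstein condensates (BECs). Elongated condensates form long junctions, whose axial dynamics gives rise to Josephson vortices \cite{Kaurov}, soliton stacks \cite{Baals}, transverse currents \cite{Gil}, and stripes \cite{Qiu}.

Zhang, Qiu, and Mu\~noz Mateo \cite{Zhang} showed that a ring of $M$ elongated BECs, with $M$ a multiple of four, has stationary states whose relative phases alternate between $\pi/2+\delta$ and $\pi/2-\delta$ for arbitrary $\delta$. They solved the Bogoliubov equations at $\delta=\pm\pi/2$, and found stable cases at high coupling in finite systems. Their evidence on other angles, and on the nonlinear evolution, was numerical. The Bloch wave $\delta=0$ was taken to be dynamically stable at every coupling.

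For point-like junctions, these configurations are the phase states of Machholm {\it et al.} \cite{Machholm}. Nigro, Capuzzi, and Jezek \cite{Nigro} obtained their frequencies in the four-site ring. They also described the running-phase solutions produced by a population imbalance, and computed their Floquet stability numerically. Hummel, Richter, and Schlagheck \cite{Hummel} showed that the latter solutions support quantum scars.

As far as we know, the long-time nonlinear stability of these states has not been analyzed. They are saddle points of the energy, and for such states a real spectrum does not exclude decay \cite{Kevrekidis}. Normal forms give long-time stability for scalar plane waves under very smooth perturbations \cite{Faou}, and control small solutions in the energy space \cite{Bambusi,Bernier}. Those results do not apply here, since the background is not small, its frequencies change as $\delta$ drifts, and the linear modes are degenerate at $\delta=0$.

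In this work, we address the nonlinear problem for all $M$ divisible by four and all axial lengths. We first find the spectrum at arbitrary $\delta$. We then prove that an instability of the out-of-phase state extends to the whole family, so that the mid-band Bloch wave decays in every sufficiently long array. Finally, we prove that most high couplings protect the family against all small perturbations of finite energy, during many periods of the phase drift.

\section{Array of coupled elongated BECs}

We consider the model of Ref.~\cite{Zhang}, with density $n$, interaction strength $g>0$, and next-neighbor coupling $\hbar\Omega/2$. Energies are measured in units of $gn$, times in units of $\hbar/gn$, and lengths in units of $\xi=\hbar/\sqrt{mgn}$. After removing the chemical potential, the Gross-Pitaevskii equations for the order parameters, scaled by $\sqrt n$, read
\begin{equation}
i\partial_t\Psi_j=-\tfrac12\partial_x^2\Psi_j+\rho_j\Psi_j-\frac{\nu}{2}(\Psi_{j-1}+\Psi_{j+1}),
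\label{gp}
\end{equation}
where $\rho_j=|\Psi_j|^2-1$ and $\nu=\hbar\Omega/gn>0$. The index $j$ has period $M$, and $x$ has period $L$. A common axial momentum can be removed by a Galilean boost.

We expand $\Psi_j=\sum_{k,l}a_{kl}\,e^{2\pi i(kj/M+lx/L)}$ and use the energy norm
\begin{equation}
\|\Psi\|^2=\sum_{k,l}(1+l^2)|a_{kl}|^2 .
\end{equation}
It satisfies $\|fg\|\le C\|f\|\|g\|$. Here and below, $C$ and $c$ denote positive constants. Equation (\ref{gp}) is globally well posed in this norm and preserves smoothness. Identities involving time derivatives can therefore be checked on smooth solutions and extended by continuity.

The Hamiltonian is $H=K+\nu T+V$, with
\begin{equation}
\begin{gathered}
K=\sum_{k,l}\zeta_l|a_{kl}|^2,\qquad \zeta_l=\frac{2\pi^2l^2}{L^2},\\
T=-\sum_{k,l}\cos\Big(\frac{2\pi k}{M}\Big)|a_{kl}|^2,\qquad V=\tfrac12\langle\rho^2\rangle,
\end{gathered}
\end{equation}
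where $\langle\cdot\rangle$ averages over $j$ and $x$. The Poisson bracket is fixed by $df/dt=\{f,H\}$. The flow $U_t$ of the linear part $H_0=K+\nu T$ preserves the norm.

The unlocked-relative-phase states form the family
\begin{equation}
\mathcal U=\{(A,B,-A,-B,\dots):|A|=|B|=1\}.
\end{equation}
Up to a global phase, they are labeled by $\delta$ through the relative phases $\varphi_j=\Theta_{j+1}-\Theta_j=\pi/2+(-1)^j\delta$, where $\Theta_j=\arg\Psi_j$. A density imbalance $\eta$ turns them into the exact solutions \cite{Nigro,Hummel}
\begin{equation}
\Psi_j=\sqrt{n_j}\,e^{i\Theta_j(t)},\qquad n_j=1+(-1)^j\eta/2,
\label{run}
\end{equation}
with $\dot\Theta_j=-(-1)^j\eta/2$, so that $\delta(t)=\delta_0+\eta t$. Because of this drift, no single member is orbitally stable. The relevant quantity is the distance $d(\Psi)$ to the whole family.

We write a perturbed state as $\Psi_j=e^{i\Theta_j(t)}(\sqrt{n_j}+w_j)$. Since $e^{-i\varphi_{j-1}}=-e^{i\varphi_j}$, it obeys
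\begin{align}
i\partial_tw_j={}&-\tfrac12\partial_x^2w_j-\frac{\nu}{2}e^{i\varphi_j}(w_{j+1}-w_{j-1})\nonumber\\
&+\big(|\sqrt{n_j}+w_j|^2-n_j\big)(\sqrt{n_j}+w_j).
\label{pert}
\end{align}
For small $\eta$ and $w$, this takes the form
\begin{equation}
\partial_tw=\mathcal L_{\delta(t)}w+O\big(|\eta|\,\|w\|+\|w\|^2\big),
\label{slow}
\end{equation}
where $\mathcal L_\delta$ is the Bogoliubov operator of the stationary state.

\section{Stability of unlocked-relative-phase states}

\subsection{Linear stability}

\subsubsection{Excitation spectrum}

Let $E_l^2=\zeta_l(\zeta_l+2)$, and $\kappa_p=\nu\sin(2\pi p/M)$ for $p=0,\dots,M/4$. The excitation frequencies at any angle are given by
\begin{equation}
\omega^2=E_l^2+\kappa_p^2\pm2\kappa_p\sqrt{E_l^2+\sin^2\delta}.
\label{disp}
\end{equation}

To see this, let $w=u+iv$ and $\zeta=-\partial_x^2/2$, and define
\[
(Xu)_j=\frac{\nu}{2}(u_{j+1}-u_{j-1}),\qquad (Yu)_j=(-1)^j(Xu)_j .
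\]
The operator $X$ is antisymmetric, $Y$ is symmetric, $XY=-YX$, and $Y^2=-X^2$. From Eq.~(\ref{pert}), the action on $(u,v)$ is
$\mathcal L_\delta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mathcal H$, with the symmetric operator
\begin{equation}
\mathcal H=\begin{pmatrix}\zeta+2+Y\sin\delta&X\cos\delta\\-X\cos\delta&\zeta+Y\sin\delta\end{pmatrix}.
\end{equation}
The joint eigenspaces $\zeta=\zeta_l$, $Y^2=\kappa_p^2$ are finite-dimensional invariant blocks. On each of them,
$\mathcal L_\delta^2=-E_l^2-\kappa_p^2-2\mathcal B$, where
\[
\mathcal B=\begin{pmatrix}(\zeta_l+1)Y\sin\delta&\zeta_lX\cos\delta\\-(\zeta_l+2)X\cos\delta&(\zeta_l+1)Y\sin\delta\end{pmatrix}.
\]
The anticommutation cancels the off-diagonal entries of $\mathcal B^2$, and leaves $\mathcal B^2=\kappa_p^2(E_l^2+\sin^2\delta)$. Since $Y$ anticommutes with $(-1)^j$, the trace of $\mathcal B$ vanishes, so both signs occur in Eq.~(\ref{disp}). Both $\pm\omega$ occur because $\mathcal L_\delta$ is Hamiltonian.

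At $\delta=\pm\pi/2$, Eq.~(\ref{disp}) reduces to the dispersion of Ref.~\cite{Zhang}. For $M=4$ and $l=0$, it matches the four-site result of Ref.~\cite{Nigro} without interaction-driven hopping.

\subsubsection{Stability windows}

A block is unstable if and only if
\begin{equation}
|E_l^2-\kappa_p^2|<2\kappa_p|\sin\delta|.
\label{band}
\end{equation}
In that case $\mathcal L_\delta$ has real eigenvalues $\pm\Gamma$, with growth rate given by
\begin{equation}
\Gamma^2=2\kappa_p\sqrt{E_l^2+\sin^2\delta}-E_l^2-\kappa_p^2 .
\label{rate}
\end{equation}
The unstable ranges are nested. They are empty for the Bloch wave and widest for the out-of-phase state. Hence the whole family is spectrally stable if and only if
\begin{equation}
\kappa_p\notin(\zeta_l,\zeta_l+2)\quad\text{for all }l\text{ and all }p\ge1 .
\label{windows}
\end{equation}
We refer to these couplings as the stability windows.

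For $M=4$, the windows are $\zeta_l+2\le\nu\le\zeta_{l+1}$. At $L=17.9$, the first ones are approximately $[17.77,17.80]$, $[19.80,19.96]$, $[21.96,22.24]$, and $[24.24,24.64]$, in agreement with the stable cases of Ref.~\cite{Zhang}. In general, the excluded intervals overlap as long as $(2l+1)\zeta_1<2$. A window therefore requires
\begin{equation}
\nu\sin(2\pi/M)>L^2/2\pi^2 .
\label{necessary}
\end{equation}

\subsection{Decay outside the stability windows}

Our first nonlinear result is the following.

\emph{Assume that Eq.~(\ref{windows}) fails. For every state of $\mathcal U$ there is a distance $r_0>0$ with this property: for all small enough $\varepsilon$, some solution that starts within $\varepsilon$ of that state reaches $d(\Psi)\ge r_0$ at a time $0<t\le\pi/(2\varepsilon)$.}

The distance $r_0$ does not shrink with $\varepsilon$, and the state may well be spectrally stable. The drift (\ref{run}) carries it to unstable angles, where a small seed is amplified. The proof must ensure that the seed remains small along the way.

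\subsubsection{Growth under a slow drift}

We use Lyapunov quadratic forms \cite{Krein}. Let $I$ be a compact interval of angles, and let $\sigma>0$ differ from every growth rate for every $\delta\in I$.

On blocks with $\zeta_l\ge4+4\nu$, the conserved form $\mathcal H$ lies between $\zeta_l/2$ and $3\zeta_l/2$. The linear evolution is thus uniformly bounded on them, and only finitely many blocks remain. At fixed $\delta$, split $w=w_++w_-$, where $w_+$ is the spectral component with growth rates above $\sigma$. Then
\[
Q(w)=\int_0^\infty\!\Big(\|e^{-t(\mathcal L_\delta-\sigma)}w_+\|^2-\|e^{t(\mathcal L_\delta-\sigma)}w_-\|^2\Big)dt
\]
is a bounded quadratic form. Along the linear flow it satisfies
\[
\dot Q=2\sigma Q+\|w_+\|^2+\|w_-\|^2\ge2\sigma Q+\tfrac12\|w\|^2 .
\]
The difference $\mathcal L_\delta-\mathcal L_{\delta'}$ is bounded by $C|\delta-\delta'|$. The same form therefore works at nearby angles, with $1/4$ in place of $1/2$. A partition of unity gives forms $Q_\delta$, smooth in $\delta\in I$, such that
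\begin{equation}
\dot Q_\delta\ge2\sigma Q_\delta+\tfrac14\|w\|^2
\label{lyap}
\end{equation}
along the flow of $\mathcal L_\delta$. This inequality has three consequences.

(i) $Q_\delta$ is positive on any eigenvector with growth rate above $\sigma$.

(ii) On any sum of blocks without such rates, $Q_\delta\le-c\|w\|^2$. This follows by multiplying Eq.~(\ref{lyap}) by $e^{-2\sigma t}$ and integrating over $t>0$.

(iii) There is $r_1>0$ such that $dQ_{\delta(t)}/dt\ge2\sigma Q_{\delta(t)}$ along the nonlinear Eq.~(\ref{slow}), provided that $\delta(t)\in I$ and $|\eta|,\|w\|\le r_1$. Indeed, the drift and the nonlinearity add only $O[(|\eta|+\|w\|)\|w\|^2]$ to Eq.~(\ref{lyap}).

If $\sigma$ exceeds all the growth rates on $I$, then (ii) and (iii) give
\begin{equation}
\|w(t)\|\le Ce^{\sigma|t-t'|}\|w(t')\|
\label{upper}
\end{equation}
while $\|w\|\le r_1$. The bound for $t<t'$ follows by applying the construction to $-\mathcal L_\delta$, which has the same spectrum.

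\subsubsection{Escape from the family}

We take the initial angle $\delta_0\in[0,\pi/2]$. The other quadrants differ only in the sign of $\eta$.

If $\delta_0$ is spectrally unstable, we set $\eta=0$, choose $\sigma$ below all its growth rates, and start along an unstable eigenvector. By (i) and (iii), $\|w\|$ reaches $r_1$ in a time $O(\ln\varepsilon^{-1})$, with $Q_\delta>0$.

Otherwise $\delta_0\le\delta_c<\pi/2$, where $\delta_c$ is the threshold of Eq.~(\ref{band}). Choose $\delta_2\in(\delta_c,\pi/2]$ so that the same blocks are unstable throughout $(\delta_c,\delta_2]$. By Eq.~(\ref{rate}), their rates increase with $\delta$. Near $\delta_c$, each $\Gamma^2$ is comparable to $\sin^2\delta-\sin^2\delta_c$, so the ratios of these rates stay bounded.

For $\delta_1\in(\delta_c,\delta_2)$, let $\sigma_1$ be twice the largest rate at $\delta_1$, and $\sigma_2$ half the smallest one. Set $b=\sigma_2(\delta_2-\delta_1)$. Since $\sigma_1/\sigma_2$ is bounded, we can fix $\delta_1$ close to $\delta_c$, and then $\sigma_0>0$, such that
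\[
\sigma_1(\delta_1-\delta_c)<b/4,\qquad \sigma_0(\delta_c-\delta_0)<b/4 .
\]
These choices do not depend on $\varepsilon$.

Now take $\eta=\varepsilon$. At the time $t_1$ when $\delta(t_1)=\delta_1$, prescribe $w=e^{-3b/(4\eta)}w_*$, where $w_*$ is a unit unstable eigenvector of $\mathcal L_{\delta_1}$. Going backward, we apply Eq.~(\ref{upper}) on $[\delta_c,\delta_1]$ with $\sigma_1$, and on $[\delta_0,\delta_c]$ with $\sigma_0$. This gives
\[
\|w(t)\|\le Ce^{-b/(4\eta)},\qquad 0\le t\le t_1 .
\]
The initial state thus lies at distance $\eta/4+o(\eta)<\varepsilon$ from the chosen member.

Going forward, we use the form built on $[\delta_1,\delta_2]$ with $\sigma_2$. If $\|w\|$ stayed below $r_1$, then (i) and (iii) would give $Q_{\delta_2}\ge c\,e^{b/(2\eta)}$. This contradicts $Q_{\delta_2}\le Cr_1^2$ for small $\eta$. Hence $\|w\|$ reaches $r_1$, with $Q_\delta>0$, before the time $(\delta_2-\delta_0)/\eta\le\pi/(2\varepsilon)$.

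In both cases, split $w=w_0+w_\perp$ at the exit time, where $w_0$ belongs to the blocks $p=0$. By (ii),
\[
0<Q_\delta(w)\le-c\|w_0\|^2+C\|w_\perp\|\,\|w\|,
\]
so that $\|w_\perp\|\ge cr_1$. The combination
$\Psi_j+\Psi_{j+2}=e^{i\Theta_j}(w_j-w_{j+2})$
has norm at least $2\sin(2\pi/M)\|w_\perp\|$, and it vanishes on $\mathcal U$. Therefore $d(\Psi)\ge cr_1$, which completes the proof.

In particular, the mid-band Bloch wave decays whenever Eq.~(\ref{necessary}) fails. This is the case for the couplings $\nu=0.5$ and $\nu=10$ considered in Ref.~\cite{Zhang}.

\subsection{Nonlinear stability at high coupling}

Our main result is the following.

\emph{Fix $M$, $L$, and $0<\gamma<1/2$. There are positive constants $c$, $C$, $\alpha$, $\varepsilon_0$, and a set $\mathcal G$ of couplings that fills a fraction of $[0,\nu]$ tending to one as $\nu\to\infty$, with this property. If $\nu\in\mathcal G$ and $d(\Psi(0))\le\varepsilon\le\varepsilon_0$, then}
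\begin{equation}
\begin{gathered}
\|\rho\|+\langle|\partial_x\Psi|^2\rangle^{1/2}\le C\varepsilon,\qquad d(\Psi)\le C\varepsilon^\alpha\\
\text{for all }|t|\le c\,\nu^\gamma/\varepsilon .
\end{gathered}
\label{main}
\end{equation}

The constants do not depend on $\nu$ or $\varepsilon$, and the same holds for all constants in this subsection. Some couplings must be excluded, since the unstable intervals of Eq.~(\ref{windows}) persist at arbitrarily high $\nu$.

The energy is indefinite only because of $\nu T$. We will show that a corrected version of $T$ is almost conserved, so that the remaining energy acts as a Lyapunov function. This strategy follows the freezing of fast degrees of freedom \cite{Benettin,Bambusi}. We use a normal form with a resonance threshold \cite{Robert}, implemented through a time filter \cite{Hastings}. The additional difficulty is that the Lyapunov function is degenerate at the Bloch wave. We overcome it by measuring every error relative to the density fluctuations.

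\subsubsection{Density defect}

Split $\Psi=\bar\Psi+\Psi'$, where $\bar\Psi$ is the axial mean, and define
\begin{equation}
D(\Psi)=\|\Psi'\|+\sup_t\|\rho(U_t\bar\Psi)\| .
\end{equation}
This defect is invariant under $U_t$ and vanishes on $\mathcal U$. On bounded sets it is Lipschitz continuous, uniformly in $\nu$, and
\begin{equation}
D\le Cd,\qquad \|\rho(U_t\Psi)\|\le CD .
\label{defect}
\end{equation}

We can write $\rho_j(U_t\bar\Psi)=\sum_\mu\rho_{j\mu}e^{i\nu\mu t}$, where $\mu$ runs over the distinct differences of the numbers $\cos(2\pi k/M)$. The polynomial
\[
P(\bar\Psi)=\frac1{2M}\sum_{j,\mu}|\rho_{j\mu}|^2
\]
does not depend on $\nu$, and $D^2$ is comparable to $\|\Psi'\|^2+P$.

If $P=0$, each $(U_t\bar\Psi)_j$ is a finite sum of exponentials with unit modulus. Such a sum has a single frequency. Otherwise, the product of its two extreme terms would give an oscillation of the squared modulus that no other term cancels. Near $\mathcal U$ the zero-frequency term is present, so it is the only one. It consists of the modes $k=\pm M/4$, and thus $\bar\Psi\in\mathcal U$.

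The \L ojasiewicz inequality \cite{Loj} states that, on a compact set, the distance to the zeros of a real polynomial is bounded by a constant times a positive power of its absolute value. Applied to $P$, it gives $d_0>0$ and $\alpha\in(0,1]$, depending only on $M$, such that
\begin{equation}
d(\Psi)\le CD(\Psi)^\alpha\qquad\text{if }d(\Psi)\le d_0 .
\label{loj}
\end{equation}

\subsubsection{Averaged Hamiltonian}

Let $\nu\in[\nu_*,2\nu_*]$ with $\nu_*$ large, and set
\[
\Lambda=\nu_*^\beta,\qquad \beta=(1/2-\gamma)/3 .
\]
Choose an even, rapidly decreasing function $G\ge0$ of unit integral, whose Fourier transform is supported in $[-1,1]$. Let $\tilde G(t)=\int_{-\infty}^tG-\theta(t)$, with $\theta$ the step function, and define
\begin{equation}
\begin{aligned}
\Pi f&=\int\Lambda G(\Lambda t)\,f\circ U_t\,dt,\\
Jf&=\int\tilde G(\Lambda t)\,f\circ U_t\,dt .
\end{aligned}
\end{equation}
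An integration by parts gives $\{H_0,Jf\}=(\Pi-1)f$.

The averaged energy controls the defect:
\begin{equation}
cD^2\le K+\Pi V\le CD^2 .
\label{coercive}
\end{equation}
The upper bound follows from Eq.~(\ref{defect}). For the lower bound, note first that $K\ge c\|\Psi'\|^2$. Since $\Lambda\ll\nu$, the filter removes all cross terms between different $\mu$, so $\Pi V(\bar\Psi)=P$. Finally, $\rho(U_t\Psi)-\rho(U_t\bar\Psi)=O(\|\Psi'\|)$ and $G\ge0$ imply $P\le2\Pi V(\Psi)+C\|\Psi'\|^2$.

We now treat $z=(\Psi,\Psi^*)$ as a pair of independent complex fields, normed by the larger of their norms, with $\rho=\Psi\Psi^*-1$. The definition of $D$ and its properties (\ref{defect}) carry over. We introduce the nested, $U_t$-invariant domains
\[
\mathcal D_n=\{z:\ \|z\|<3+2^{-n},\ D(z)<2^{-n}\}.
\]
For an analytic function $f$ with Hamiltonian vector field $\Xi_f$, let $|f|_n$ be the least number such that
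\begin{equation}
\|\Xi_f\|\le|f|_nD,\qquad |f|\le|f|_nD^2\quad\text{on }\mathcal D_n .
\end{equation}
Then $|V|_1\le C$, $|\Pi f|_n\le|f|_n$, and $|Jf|_n\le C|f|_n/\Lambda$.

Each point of $\mathcal D_{n+1}$ is the center of a ball of radius $c2^{-n}$ contained in $\mathcal D_n$. By Cauchy's estimate, the derivative of $\Xi_f$ is bounded by $C|f|_n$ on $\mathcal D_{n+1}$. The vector field of $\{f,g\}$ is, up to sign, the commutator of $\Xi_f$ and $\Xi_g$, and $|\{f,g\}|\le C\|\Xi_f\|\|\Xi_g\|$. Therefore
\begin{equation}
|\{f,g\}|_{n+1}\le C|f|_n|g|_n,
\label{bracket}
\end{equation}
with $C$ independent of $n$.

Introduce a parameter $\lambda$, and the formal series $f=\sum_{n\ge1}\lambda^nf_n$ and $\chi=Jf$. With $\mathrm{ad}=\{\,\cdot\,,\chi\}$, the condition $e^{\mathrm{ad}}(H_0+\lambda V)=H_0+\Pi f$ is equivalent to
\begin{equation}
f=\lambda e^{\mathrm{ad}}V+\sum_{k\ge1}\frac{\mathrm{ad}^k(\Pi-1)f}{(k+1)!}.
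\label{recursion}
\end{equation}
This determines the $f_n$ recursively, starting from $f_1=V$. Each $f_n$ is a polynomial of degree at most $2n+2$.

A bracket has higher order in $\lambda$ than either of its entries, so Eq.~(\ref{bracket}) applies at every step. The series $\sum\lambda^n|f_n|_n$ is then majorized by the solution of
\[
y=C\lambda e^{Cy/\Lambda}+2y\,(e^{Cy/\Lambda}-1).
\]
By the implicit function theorem, $y/\Lambda$ is an analytic function of $\lambda/\Lambda$ near zero. Hence
\begin{equation}
|f_n|_n\le C(C/\Lambda)^{n-1}.
\label{geometric}
\end{equation}

Next, truncate $f$ and $\chi$ at an arbitrary order $r$, and let $\mathcal C_s$ be the Hamiltonian flow of $\chi$. For complex $|\lambda|\le c\Lambda$, with $c$ small, $|\chi|_r$ is small. For $|s|\le1$, the flow then maps $\mathcal D_{r+2}$ into $\mathcal D_{r+1}$ and changes $D$ by at most a factor of two. Its derivative and the inverse of its derivative are bounded. Consequently,
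\begin{multline*}
(H_0+\lambda V)\circ\mathcal C_1-H_0\\
=\lambda V\circ\mathcal C_1+\int_0^1[(\Pi-1)f]\circ\mathcal C_s\,ds
\end{multline*}
is analytic in $\lambda$, with $|\cdot|_{r+2}$ norm at most $C\Lambda$. Its Taylor coefficients through order $r$ are the $\Pi f_n$. Cauchy's estimate in $\lambda$ gives, at $\lambda=1$,
\begin{equation}
\begin{gathered}
H\circ\mathcal C_1=H_0+Z+\mathcal R,\qquad Z=\sum_{n=1}^r\Pi f_n,\\
|\mathcal R|_{r+2}\le C(C/\Lambda)^r .
\end{gathered}
\label{normal}
\end{equation}
At $\lambda=1$ the maps $\mathcal C_{\pm1}$ are real and move each point by at most $CD/\Lambda$. All these constants are independent of $r$.

Our Lyapunov function is $F=K+Z$, evaluated in the new variables. Equation (\ref{geometric}) gives $|Z-\Pi V|\le CD^2/\Lambda$, so $F$ is comparable to $D^2$ by Eq.~(\ref{coercive}). Since $K$ commutes with $T$,
\begin{equation}
\dot F=\nu\{Z,T\}+\{F,\mathcal R\}.
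\label{dF}
\end{equation}
Moreover, $|\{K,\mathcal R\}|\le C\|\Psi'\|\|\Xi_{\mathcal R}\|$ and $\|\Xi_Z\|\le CD$. Thus
\begin{equation}
|\{F,\mathcal R\}|\le C(C/\Lambda)^rD^2 .
\label{rest}
\end{equation}

\subsubsection{Resonances between axial and transverse modes}

It remains to estimate $\nu\{Z,T\}$. Consider a monomial in the amplitudes $a_{k_il_i}$, and set $e_i=1$ for an amplitude and $e_i=-1$ for a conjugate. Its frequency under $U_t$ is $\Delta+\nu\tau$, with
\[
\Delta=\sum_ie_i\zeta_{l_i},\qquad \tau=-\sum_ie_i\cos(2\pi k_i/M).
\]
The bracket with $T$ multiplies it by $-i\tau$. By translation invariance and the support of the filter, the monomials of $\{Z,T\}$ satisfy
\begin{equation}
\sum_ie_il_i=0,\qquad\tau\ne0,\qquad|\Delta+\nu\tau|\le\Lambda .
\label{res}
\end{equation}

We call a factor \emph{axial} if $l\neq0$, and \emph{excited} if $(k,l)\ne(\pm M/4,0)$. Factors that are not excited contribute neither to $\Delta$ nor to $\tau$. Fix integers
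\[
N_1\ge2/\beta,\qquad N_2\ge\max(2N_1+2,\,3/\alpha).
\]
For monomials with at most $N_2$ excited factors, the nonzero values of $\tau$ form a finite set $\mathcal S$. Let $\tau_*>0$ be their smallest modulus.

Define the resonant weight
\begin{equation}
S(\nu)=\nu\sum_{\tau\in\mathcal S}\ \sum_{q=2}^{N_2}\ \sum_{(e_i,l_i)}\frac1{|l_1\cdots l_q|},
\end{equation}
where the last sum covers the $q$-tuples of signs and nonzero integers that obey Eq.~(\ref{res}).

This weight is small for most couplings. A given tuple and a given $\tau$ are resonant on an interval of $\nu$ of length at most $2\Lambda/\tau_*$. This interval meets $[\nu_*,2\nu_*]$ only if $|\Delta|\ge\tau_*\nu_*/2$, so the largest $|l_i|$, say $\ell$, is at least $c\sqrt{\nu_*}$. By momentum conservation, the second largest index has modulus at least $\ell/N_2$, and it is fixed by the others. Summing over each remaining index gives a factor $C\ln\ell$. Therefore
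\begin{align}
\frac1{\nu_*}\int_{\nu_*}^{2\nu_*}S\,d\nu
&\le C\Lambda\sum_{\ell\ge c\sqrt{\nu_*}}\frac{(\ln\ell)^{N_2}}{\ell^2}\nonumber\\
&\le C\Lambda\,\nu_*^{-1/2}(\ln\nu_*)^{N_2}.
\end{align}
By Markov's inequality, $S\le\nu_*^{-\gamma}$ except on a fraction $C\nu_*^{-\beta}$ of the interval. We define $\mathcal G$ as the union of these good sets over all large dyadic $\nu_*$. Its asymptotic density is one.

For $\nu\in\mathcal G$, every monomial of $\{Z,T\}$ with at most $N_2$ excited factors has at least three axial factors. Indeed, no axial factor would require $\nu|\tau|\le\Lambda$, and a single one would violate momentum conservation. Two axial factors would have equal $|l|$, with $2\zeta_l\le C\nu$. They would contribute $\nu/l^2\ge c$ to $S$, contradicting its smallness.

We estimate the low and high orders of $Z$ separately. For $n\le N_1$, the degree of $\Pi f_n$ is at most $N_2$, and its coefficients are bounded uniformly in the mode indices and in $\nu$. This is true for $V$, and it is preserved by $\Pi$ and $J$. It is also preserved by brackets, because momentum conservation fixes the contracted axial index. Using $|a_{kl}|\le\|\Psi'\|/|l|$ for $l\ne0$, we find
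\begin{equation}
\nu\,|\{\Pi f_n,T\}|\le CS\|\Psi'\|^3\le C\nu^{-\gamma}\|\Psi'\|^3 .
\label{low}
\end{equation}

For $N_1<n\le r$, the polynomial $g_n=\{\Pi f_n,T\}$ is bounded by $C|f_n|_n$ on $\mathcal D_n$. We claim that, at real points of this domain,
\begin{equation}
|g_n|\le C|f_n|_n\big[(2^n\|\Psi'\|)^3+(2^nd)^{N_2}\big].
\label{high}
\end{equation}
If $d\ge c2^{-n}$, there is nothing to prove. Otherwise, multiply the excited amplitudes with $l=0$ by $s$, and the axial amplitudes by $s'$, doing the same with their conjugates. The resulting point stays in $\mathcal D_n$ for
\[
|s|\le\frac{2c\,2^{-n}}{d},\qquad |s'|\le\frac{2c\,2^{-n}}{\|\Psi'\|},
\]
when $c$ is small. Both radii are at least two, and the second is no smaller than the first, since $\|\Psi'\|\le d$. The coefficient of $s^is'^{i'}$ in $g_n$ vanishes unless $i'\ge3$ or $i+i'>N_2$. Bounding the other coefficients by Cauchy's estimate and summing at $s=s'=1$ proves Eq.~(\ref{high}).

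By Eq.~(\ref{geometric}), for large $\nu_*$,
\[
\nu\sum_{n>N_1}|f_n|_n2^{nN_2}\le C\nu\Lambda^{-N_1}\le C/\nu .
\]
Combining Eqs.~(\ref{low}), (\ref{high}), and (\ref{loj}), we obtain, for $d\le d_0$,
\begin{equation}
\nu\,|\{Z,T\}|\le C\big(\nu^{-\gamma}\|\Psi'\|^3+\nu^{-1}d^{N_2}\big)\le C\nu^{-\gamma}D^3 .
\label{exchange}
\end{equation}

\subsubsection{Lifetime}

We now adapt the order of the normal form to the perturbation. For a large constant $C_1$, choose $r$ such that
\[
2^{-r-4}<C_1\varepsilon\le2^{-r-3}.
\]
A small enough $\varepsilon_0$ ensures that $r\ge N_1$. For large $\nu_*$ it follows that
\[
(C/\Lambda)^r\le(C/\Lambda)^{N_1}2^{N_1-r}\le C\varepsilon/\nu .
\]

Initially $F\le C_2\varepsilon^2$, where $C_2$ does not depend on $C_1$. As long as the transformed solution satisfies $D\le C_1\varepsilon$ and $d\le d_0$, Eqs.~(\ref{dF}), (\ref{rest}), and (\ref{exchange}) give
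\[
|\dot F|\le C\nu^{-\gamma}\varepsilon^3 .
\]
Hence $F\le2C_2\varepsilon^2$ for $|t|\le c\nu^\gamma/\varepsilon$. This implies $D\le C_3\varepsilon$, with $C_3$ independent of $C_1$, and $d\le C\varepsilon^\alpha$ by Eq.~(\ref{loj}).

Taking $C_1=2C_3$ and $\varepsilon_0$ small, neither of the two assumed bounds can be reached during this time. The map back to the original variables changes $D$ and $d$ by $O(\varepsilon)$. Equation (\ref{defect}) then yields Eq.~(\ref{main}), which completes the proof.

\subsubsection{Point-like junctions}

Initial states independent of $x$ evolve as in the mean-field Bose-Hubbard ring of Refs.~\cite{Nigro,Hummel}. For them a stronger statement holds.

\emph{For every $N$, and all sufficiently high couplings without exception, the bounds in Eq.~(\ref{main}) hold for $|t|\le c(\nu/\varepsilon)^N$, with constants that depend on $N$.}

Indeed, $\Psi'=0$ is preserved by the evolution and by $\mathcal C_s$, so no axial resonance has to be excluded. Take $\Lambda=\sqrt{\nu_*}$ and $N_1=2N+2$, with $N_2\ge\max[2N_1+2,(N+2)/\alpha]$. The terms in Eq.~(\ref{low}) vanish. The two remaining contributions to $\dot F$ are bounded by $C\nu\Lambda^{-N_1}d^{N_2}$ and $C(C/\Lambda)^rD^2$. Both are $O[\varepsilon^2(\varepsilon/\nu)^N]$ at high coupling, and the previous argument applies.

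\section{Conclusions}

We have extended the stability analysis of uniform unlocked-relative-phase states to every unlocking angle and to the nonlinear dynamics. Because an arbitrarily small imbalance makes the angle drift, the spectrum of a single member does not decide its fate. Whenever the out-of-phase state is spectrally unstable, every member can be driven a finite distance away from the family, within a time $\pi/(2\varepsilon)$, by a perturbation of size $\varepsilon$. The linear stability of the mid-band Bloch wave therefore does not survive the nonlinear evolution in long arrays.

At most high couplings, the time-averaged interaction energy confines the system near the family. The densities remain uniform within $O(\varepsilon)$ for a time of order $\nu^\gamma/\varepsilon$, much longer than the drift period $2\pi/\varepsilon$ of a state with imbalance $\varepsilon$. No smoothness of the perturbation is needed beyond finite energy.

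The high-coupling result is asymptotic in $\nu$, and we have not computed its threshold. It does not certify a particular window, such as the one containing $\nu=22$ in Ref.~\cite{Zhang}. Whether resonances eventually destroy the states inside the windows remains open.

\end{document}
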